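\documentclass[a4paper,11pt]{article}

\usepackage{amsthm}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\1{\mathbf{1}}
\def\lam{\lambda}
\def\var{\text{var}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Forgetting a Planting, One Ball at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Perkins's theorem on the total variation distance
between the standard and planted balls-and-bins distributions: we remove the
balls one at a time, and a single variance computation for the likelihood ratio
gives the limit in all three of his regimes.
\end{abstract}

\section{Introduction}

A structure planted in a random object becomes harder to detect as more
randomness is added, and one would like to know exactly how it fades. In random
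graphs this question has been studied recently for planted matchings and
spanning trees (see \cite{addario}, \cite{weemao}). For balls and bins it was
answered by Perkins \cite{perkins}. He placed $k$ balls in $n$ bins in an
arbitrary pattern, added $m-k$ random balls, and found the limiting total
variation distance between the outcome and that of $m$ random balls. His answer
takes three forms, according to how evenly the planted balls are spread.

The proof in \cite{perkins}, which is the only one we know of, treats lower and
upper bounds separately. The lower bounds use a test statistic for each regime.
Its asymptotic normality is needed under both distributions, and in two regimes
this comes from a theorem of Morris on multinomial sums (see \cite{morris}). The
upper bounds expand the log-likelihood ratio to fourth order. This requires
precise asymptotics for products of falling factorials, and the means and
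variances of four statistics under both distributions.

In this paper we follow the likelihood ratio as the number of balls changes.
With infinitely many balls it equals $1$. Removing a ball multiplies it by an
explicit factor which, for typical configurations, is close to $1$ and has
conditional mean exactly $1$. We show that the conditional variance of this
factor is nearly deterministic, and deduce that the ratio is asymptotically
log-normal. The argument has no cases, works under the standard distribution
only, and gives both bounds together. Beyond elementary computation it uses the
strong law of large numbers, Chernoff's bound and L\'evy's continuity theorem.

The ingredients have a history. Johansson, Kahn and Vu \cite[Section 3]{jkv}
count factors in a random graph by deleting edges one at a time and tracking the
fraction of factors destroyed at each step, and we borrow this device. Our
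likelihood ratio is a $U$-statistic of growing order, and the treatment of
$U$-statistics as reverse martingales is classical (see Loynes \cite{loynes}).
Comparing characteristic functions one step at a time is a standard way to prove
martingale central limit theorems, and reading off a testing error from a
log-normal likelihood ratio goes back to Le Cam (see \cite{vdv}). What we add is
the observation that for balls and bins the one-step variance has a closed form,
equation (\ref{vareq}) below, from which the whole theorem follows.

\section{Preliminaries}

We keep the notation of \cite{perkins}. The bins are labeled $1,\dots,n$. A
planting $A=(a_1,\dots,a_n)$ and a configuration $Z=(z_1,\dots,z_n)$ are vectors
of non-negative integers with sums $k$ and $m\ge k$ respectively. The standard
distribution $ST$ is the law of the bin counts of $m$ independent uniform balls.
The planted distribution $PL$ is the law of $A$ plus the bin counts of $m-k$
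such balls. With $x^+=\max(x,0)$, their total variation distance is
\begin{equation}
\label{tvdef}
 TV(m,n)=\sum_Z \big(ST(Z)-PL(Z)\big)^+ .
\end{equation}

We write $(x)_a=x(x-1)\cdots(x-a+1)$ with $(x)_0=1$, and $\Phi$ for the standard
normal distribution function. The parameters $A$, $k$ and $m$ depend on $n$.
Asymptotic notation refers to $n\to\infty$, and $n$ is always taken to be large.

\section{Main Result}

The unevenness of a planting is measured by
\[
 V=\frac1n\sum_i\Big(a_i-\frac kn\Big)^2=\frac1n\sum_i a_i^2-\frac{k^2}{n^2}.
\]

\begin{thm}[Perkins \cite{perkins}]
\label{mainthm}
Fix $c>0$, and let $A$ be any planting with $k=\omega(\sqrt n)$.
\begin{enumerate}
\item Flat regime. If $V=o(kn^{-3/2})$ and $m\sim ck\sqrt n$, then
\[ TV(m,n)\to 2\Phi\left(\frac1{2\sqrt2\,c}\right)-1 . \]
\item Hilly regime. If $V=\omega(kn^{-3/2})$ and $m\sim cVn^2$, then
\[ TV(m,n)\to 2\Phi\left(\frac1{2\sqrt c}\right)-1 . \]
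\item Intermediate regime. If $V\sim\lam kn^{-3/2}$ for a constant $\lam$ and
$m\sim ck\sqrt n$, then
\[ TV(m,n)\to 2\Phi\left(\frac12\sqrt{\frac\lam c+\frac1{2c^2}}\right)-1 . \]
\end{enumerate}
\end{thm}

We prove the three parts as one statement.

\begin{thm}
\label{onethm}
Suppose that $k\ge\sqrt n$ and that, for a constant $\sigma>0$,
\begin{equation}
\label{scaling}
 \frac{Vn^2}{m}+\frac{k^2n}{2m^2}\to\sigma^2 .
\end{equation}
Then under $ST$, $\ln\frac{PL(Z)}{ST(Z)}\Rightarrow N(-\sigma^2/2,\sigma^2)$, and
\[ TV(m,n)\to 2\Phi(\sigma/2)-1 . \]
\end{thm}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The two terms in (\ref{scaling}) tend to $0$ and $\frac1{2c^2}$ in the Flat
regime, to $\frac1c$ and $0$ in the Hilly regime, and to $\frac\lam c$ and
$\frac1{2c^2}$ in the Intermediate regime. Apply Theorem \ref{onethm}.
\end{proof}

\paragraph{Two Special Cases}
Each term of (\ref{scaling}) can be seen on its own.
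\begin{enumerate}
\item If every $a_i=1$, then $V=0$ and $\sigma^2=\lim n^3/(2m^2)$ comes from the
second term.
\item If $a_1=k$, then $V\sim k^2/n$ and $\sigma^2=\lim k^2n/m$ comes from the
first.
\end{enumerate}

From now on we assume the hypotheses of Theorem \ref{onethm}. Section
\ref{ratiosec} computes the effect of removing a ball, and Section
\ref{normalsec} deduces the theorem. Two estimates used there are proved in
Sections \ref{errorsec} and \ref{calcsec}, and Section \ref{concludesec}
comments on the scope of the argument.

\section{The Likelihood Ratio}
\label{ratiosec}

Throw an infinite sequence of independent uniform balls. Let $X_t$ be the bin of
ball $t$, and let $Z_t=(z_1(t),\dots,z_n(t))$ be the configuration of the first
$t$ balls. We write $z_i$ for $z_i(t)$ when $t$ is clear. For $t\ge m$ set
\[
 L_t=\frac{n^k\prod_i (z_i(t))_{a_i}}{(t)_k}.
\]
We have $ST(Z)=n^{-m}\,m!/\prod z_i!$ and
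$PL(Z)=n^{k-m}(m-k)!/\prod(z_i-a_i)!$, the latter being $0$ if some $z_i<a_i$.
So $L_m=PL(Z_m)/ST(Z_m)$, as in \cite{perkins}, and (\ref{tvdef}) becomes
\begin{equation}
\label{tveq}
 TV(m,n)=\E(1-L_m)^+ .
\end{equation}
For fixed $n$ and $A$, the strong law of large numbers gives $z_i(t)/t\to1/n$,
and hence
\begin{equation}
\label{limiteq}
 L_t\to1\quad\text{almost surely as } t\to\infty .
\end{equation}

Now let $t>m$ and remove ball $t$. If it lies in bin $i$, the numerator of $L_t$
is multiplied by $1-a_i/z_i$ and the denominator by $1-k/t$. Thus
\begin{equation}
\label{stepeq}
 L_{t-1}=L_t(1+\xi_t),\qquad\text{where }\
 \xi_t=\frac{k/t-a_i/z_i}{1-k/t}\ \text{ with } i=X_t .
\end{equation}
By symmetry among the first $t$ balls, $\Pr[X_t=i\mid Z_t]=z_i/t$. So whenever
$Z_t$ has no empty bin,
\begin{align}
\label{meaneq}
 \E[\xi_t\mid Z_t]&=\frac1{t-k}\sum_i\Big(\frac{kz_i}t-a_i\Big)=0,\\
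\label{vareq}
 \E[\xi_t^2\mid Z_t]&=\frac1{(t-k)^2}\sum_i\frac t{z_i}
   \Big(a_i-\frac{kz_i}t\Big)^2 .
\end{align}

We will approximate (\ref{vareq}) first by $v_t$ and then by the deterministic
$w_t$, where
\[
 v_t=\frac n{t^2}\sum_i\Big(a_i-\frac{kz_i}t\Big)^2,
 \qquad
 w_t=\frac n{t^2}\Big(Vn+\frac{k^2}t\Big).
\]
This explains the scaling, since $\int_m^\infty w_t\,dt$ is exactly the left
side of (\ref{scaling}). As $w_t$ is decreasing and $w_m=O(1/m)$, we also have
\begin{equation}
\label{sumeq}
 \sum_{t>m}w_t\to\sigma^2 .
\end{equation}

\section{Asymptotic Normality}
\label{normalsec}

Fix a purely imaginary number $s$, and put
\[
 \phi_t=\E L_t^s,\qquad \gamma=\frac{s(s-1)}2 .
\]
Here $x^s=e^{s\ln x}$ for $x>0$, and we set $0^s=1$, so that $|L_t^s|=1$ always.
Note that $|e^{\gamma w_t}|\le1$, because $\gamma$ has real part $-|s|^2/2$. The
next lemma says that removing ball $t$ essentially multiplies $\phi_t$ by
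$e^{\gamma w_t}$.

\begin{lem}
\label{mainlem}
$\displaystyle\sum_{t>m}\big|\phi_{t-1}-e^{\gamma w_t}\phi_t\big|=o(1)$, and
$\Pr[L_m=0]=o(1)$.
\end{lem}

We prove the lemma in Section \ref{lemsec}, after deriving the theorem from it.

\begin{proof}[Proof of Theorem \ref{onethm}]
Since $|e^{\gamma w_t}|\le1$, telescoping gives, for every $T>m$,
\[
 \big|\phi_m-e^{\gamma(w_{m+1}+\dots+w_T)}\phi_T\big|
 \le\sum_{t=m+1}^T\big|\phi_{t-1}-e^{\gamma w_t}\phi_t\big| .
\]
Let $T\to\infty$ with $n$ fixed, so that $\phi_T\to1$ by (\ref{limiteq}) and
bounded convergence. Then let $n\to\infty$. Lemma \ref{mainlem} and
(\ref{sumeq}) give
\[
 \phi_m\to e^{\gamma\sigma^2}=\E e^{sW},
\]
where $W$ has distribution $N(-\sigma^2/2,\sigma^2)$. This holds for every
imaginary $s$, and $\Pr[L_m=0]\to0$, so $\ln L_m\Rightarrow W$ by L\'evy's
continuity theorem. The function $(1-e^x)^+$ is bounded and continuous, so by
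(\ref{tveq}),
\[
 TV(m,n)\to\Pr[W<0]-\E\big[e^W\1_{W<0}\big]=\Phi(\sigma/2)-\Phi(-\sigma/2).
\]
The last equality holds because $e^x$ times the density of $W$ is the density of
$N(\sigma^2/2,\sigma^2)$.
\end{proof}

\subsection{Proof of the One-Step Lemma}
\label{lemsec}

Let $G_t$ be the event that $|z_i(t)-t/n|\le n^{-1/5}\,t/n$ for all $i$. We need
two estimates, which are proved in Sections \ref{errorsec} and \ref{calcsec}.

\begin{prop}
\label{errorprop}
$\sum_{t\ge m}\Pr[G_t^c]=o(1)$, and $\delta:=\frac{2n}m\max_i a_i=o(1)$.
\end{prop}

\begin{prop}
\label{calcprop}
$\E|v_t-w_t|\le 3w_t/\sqrt n$ for all $t>m$.
\end{prop}

\begin{proof}[Proof of Lemma \ref{mainlem}]
In this proof each $o(1)$ is bounded by a deterministic sequence that tends to
$0$ and does not depend on $t$.

For $t\ge m$ we have $k/t\le\delta$. On $G_t$ we also have $z_i\ge t/(2n)$, and
so $a_i/z_i\le\delta<1$ for all $i$. In particular $L_t>0$ on $G_t$, which gives
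$\Pr[L_m=0]\le\Pr[G_m^c]=o(1)$.

Let $t>m$. On $G_t$, (\ref{stepeq}) shows that $|\xi_t|\le\delta/(1-\delta)=o(1)$
and that $L_{t-1}^s=L_t^s(1+\xi_t)^s$. Moreover $t/z_i=(1+o(1))n$ for all $i$,
so the right side of (\ref{vareq}) is $(1+o(1))v_t$. Taylor's formula
$(1+x)^s=1+sx+\gamma x^2+O(|x|^3)$ and (\ref{meaneq}) now give
\[
 \E[(1+\xi_t)^s\mid Z_t]=1+(\gamma+o(1))\,v_t\quad\text{on }G_t .
\]
Since $w_t\le w_m=o(1)$, we similarly have
\[
 e^{\gamma w_t}=1+(\gamma+o(1))\,w_t .
\]

Now take the expectation of $L_{t-1}^s-e^{\gamma w_t}L_t^s$. On $G_t^c$ this
variable has modulus at most $2$. On $G_t$ we condition on $Z_t$, which
determines both $G_t$ and $L_t$, and subtract the last two displays. We get
\begin{align*}
 \big|\phi_{t-1}-e^{\gamma w_t}\phi_t\big|
 &\le 2\Pr[G_t^c]+|\gamma|\,\E|v_t-w_t|+o(1)\,(\E v_t+w_t)\\
 &\le 2\Pr[G_t^c]+o(1)\,w_t ,
\end{align*}
by Proposition \ref{calcprop}. The sum over $t>m$ is $o(1)$ by Proposition
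\ref{errorprop} and (\ref{sumeq}).
\end{proof}

\section{Error Terms}
\label{errorsec}

We use Chernoff's bound in the following form \cite[Corollary 2.3]{jlr}: if $B$
is binomial with mean $\mu$ and $0<\eps\le1$, then
$\Pr[|B-\mu|\ge\eps\mu]\le2e^{-\eps^2\mu/3}$.

\begin{proof}[Proof of Proposition \ref{errorprop}]
Both terms in (\ref{scaling}) are bounded, so $m=\Omega(Vn^2)$ and
$m=\Omega(k\sqrt n)$. If $k\le n/2$, then $a_i^2\ge a_i$ gives
$Vn\ge k-k^2/n\ge k/2$, and the first bound gives $m=\Omega(kn)$. If $k>n/2$,
the second gives $m=\Omega(n^{3/2})$. So in either case
\begin{equation}
\label{loadeq}
 m/n=\Omega\big(\min(k,\sqrt n)\big),
\end{equation}
which is $\Omega(\sqrt n)$ by our assumption on $k$. Chernoff's bound and a
union bound over the bins then give
\[
 \sum_{t\ge m}\Pr[G_t^c]\le\sum_{t\ge m}2n\,e^{-t/(3n^{7/5})}
 =O(n^{12/5})\,e^{-\Omega(n^{1/10})}=o(1).
\]
Finally, $a_i\le k/n+\sqrt{Vn}$ by the definition of $V$, and so
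\[
 \frac\delta2\le\frac km+\sqrt{\frac{Vn^2}m}\sqrt{\frac nm}=o(1). \qedhere
\]
\end{proof}

\section{Calculations}
\label{calcsec}

\begin{proof}[Proof of Proposition \ref{calcprop}]
Put $S=\sum_i(a_i-kz_i/t)^2$ and $u=Vn+k^2/t$. We must show that
$\E|S-u|\le3u/\sqrt n$. For the first $t$ balls and their pairs $j<r$, define
\[
 Y_j=a_{X_j}-\frac kn,\qquad P_{j,r}=\1_{X_j=X_r}-\frac1n .
\]
These variables have mean $0$, with $\var(Y_j)=V$ and $\var(P_{j,r})\le1/n$.
They are also pairwise uncorrelated: of any two, one involves a ball that the
other does not, and it has mean $0$ conditionally on all balls except that one.

Write $a_i-\frac{kz_i}t=(a_i-\frac kn)-\frac kt(z_i-\frac tn)$ and expand the
square. Since
\begin{align*}
 \sum_i\Big(a_i-\frac kn\Big)\Big(z_i-\frac tn\Big)&=\sum_jY_j,\\
 \sum_i\Big(z_i-\frac tn\Big)^2&=t-\frac tn+2\sum_{j<r}P_{j,r},
\end{align*}
we obtain
\[
 S=u-\frac{k^2}{nt}-\frac{2k}t\sum_jY_j+\frac{2k^2}{t^2}\sum_{j<r}P_{j,r}.
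\]
Therefore $|\E S-u|\le u/n$, and
\[
 \var(S)\le\frac{4k^2V}t+\frac{2k^4}{nt^2}\le\frac{2u^2}n .
\]
Hence $\E|S-u|\le u/n+u\sqrt{2/n}\le3u/\sqrt n$.
\end{proof}

\section{Concluding Remarks}
\label{concludesec}

\paragraph{Smaller Plantings}
The assumption $k\ge\sqrt n$ was used only in Proposition \ref{errorprop}, and
both theorems remain true for $k=\omega(\ln n)$. Indeed, (\ref{loadeq}) then
shows that $\mu=m/n$ is $\omega(\ln n)$, so $\delta=o(1)$ as before. In the
definition of $G_t$, replace $n^{-1/5}$ by $\eps=(\ln n/\mu)^{1/4}=o(1)$. Then
$y=\eps^2\mu$ satisfies $y=\omega(\ln n)$ and $\eps^{-2}\le y$, so
$\sum_{t\ge m}\Pr[G_t^c]=O(n^2ye^{-y/3})=o(1)$. Nothing else changes.

\paragraph{Distinguishing Statistics}
On the way to Theorem \ref{mainthm}, Perkins shows that certain linear and
quadratic statistics of the bin counts give asymptotically optimal tests. Our
proof does not need this additional information and does not recover it. Here
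the regimes appear in the two parts of $w_t$. The term $Vn$ is the squared
distance from $A$ to the flat vector $(k/n,\dots,k/n)$. The term $k^2/t$ is
asymptotically the mean squared distance from the rescaled configuration
$kZ_t/t$ to the same vector. At $t=m$, the first dominates in the Hilly regime
and the second in the Flat regime.

\end{document}
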